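\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\pf}{\noindent {\bf Proof:}\ }
\newcommand{\fp}{\hspace{\fill} $\Box$ \par \bigskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\st}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The Mahler Measure of Balanced Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For certain tempered polynomials $P(x,y)$ defining rational curves, Vandervelde expressed $\pi m(P)$ through the Bloch groups of the fields attached to the points where the curve meets the torus $|x|=|y|=1$. He asked which polynomials obey this principle. We attach to every $P\in\Qb[x,y]$ an invariant $\delta_P\colon\C\to K_2(\C)\otimes\Q$, and prove that if $\delta_P(t)=\{e^{2\pi it},a\}$ with $a$ algebraic, then
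\[ \pi m(P)=\pi\log|a|+\sum_u D(\vartheta_u),\qquad \vartheta_u\in B(F_u), \]
where the $F_u$ are the fields of definition of branches of the curve at points of the torus. Nothing is assumed about the genus, the edge polynomials, the singularities or the toric points. For real $P$ the condition is also necessary, granting two standard conjectures. Unconditionally, the formula holds for all tempered parametrizable polynomials, and the minimum of $\pi m$ over the polynomials with a given tempered boundary is always the dilogarithm of an element of $B(\Qb)$. We also prove the two identities that Vandervelde left as conjectures.
\end{abstract}

\section{Introduction}

This paper is concerned with the question of when the Mahler measure of a polynomial in two variables can be written in terms of Bloch groups. Here are three instances, all proved below. In them $D$ is the Bloch-Wigner dilogarithm, $\xi_n=e^{2\pi i/n}$, $\omega=\xi_3$, and $F=\Q(\sqrt{-2})$.
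\begin{align}
\pi m(y^2+y+x^2+x+1) &= \tfrac34D(\omega)+\tfrac54D(\xi_5)-\tfrac56D(\xi_5^2) \label{exone}\\
5\pi m(y^2+y(x^2+1)+x^4+x^3+x^2+x+1) &= 9D(\omega)-\tfrac43D(i)+\frac{16\sqrt2}{\pi^2}\,\zeta_F(2) \label{extwo}\\
\pi m(xy^2+xy+(x+1)^2) &= 3D(\omega) \label{exthree}
\end{align}
The first two were conjectured by Vandervelde~\cite{Van}, whose main theorem accounts for their shape. It states that $\pi m(P)$ is a rational combination of dilogarithms of elements in the Bloch groups of certain fields, one for each \textit{toric point}, that is, each zero of $P$ with $|x|=|y|=1$. The theorem has four hypotheses on $P\in\Z[x,y]$: its curve is rational, it is tempered, the two coordinates of each toric point are multiplicatively dependent, and the singularities on the torus are of a restricted kind. Vandervelde asked for a description of all polynomials to which the principle applies. Formula~(\ref{exthree}) is elementary, but its curve has genus one and the differential form that computes the measure is not exact on it.

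We will replace all four hypotheses by one condition, and call the polynomials satisfying it \textit{balanced}. Theorem~\ref{main} gives Vandervelde's formula, with one additional logarithm, for every balanced polynomial. For tempered parametrizable polynomials the condition is automatic and the logarithm is absent. The same is true for tempered polynomials of any genus at which $m$ has a local minimum as the interior coefficients vary. Theorem~\ref{converse} shows that no other real polynomial admits such a formula. This converse, unlike everything else in the paper, is conditional: it rests on the period conjecture and, in positive genus, on the injectivity of the regulator.

We next fix notation and recall the background. The logarithmic Mahler measure $m(P)$ of a nonzero $P\in\C[x,y]$ is the mean of $\log|P|$ over $|x|=|y|=1$. The coefficients along each side of the Newton polygon form an edge polynomial. We call $P$ \textit{tempered} if its vertex coefficients and the roots of its edge polynomials are all roots of unity, and \textit{parametrizable} if it is irreducible over $\C$ and defines a rational curve. The dilogarithm $D(z)=\im\mathrm{Li}_2(z)+\log|z|\arg(1-z)$ is continuous on $\mathbb{P}^1(\C)$ and vanishes at $0,1,\infty$. It satisfies the five-term relation, and
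\[ D(\bar z)=D(1/z)=-D(z),\qquad D(z^2)=2D(z)+2D(-z),\qquad dD(z)=\eta(z,1-z), \]
where $\eta(f,g)=\log|f|\,d\arg g-\log|g|\,d\arg f$; see~\cite{Zag}. In particular $D(\xi_6)=\frac32D(\omega)$.

Deninger~\cite{Den} and Rodriguez Villegas~\cite{FRV} wrote $m(P)$ as an integral of $\eta=\eta(x,y)$ along a chain on the curve. Besides~\cite{Van}, the work closest to ours is that of Boyd and Rodriguez Villegas~\cite{BR}. They allow any genus, but assume that the symbol $\{x,y\}$ is torsion on the whole curve; to place the individual terms in Bloch groups they also assume multiplicative dependence at the ends of the chain. Guilloux and March\'e~\cite{GM} determined the contribution of each toric point when $\eta$ is exact. Bornhorn~\cite{Bor} explained why certain measures in genus two involve only one factor of the Jacobian, and Lal\'{\i}n and Nair~\cite{LN} gave substitutions that complicate the geometry without changing the measure. For the inverse problem of realizing a given $L$-value, see Guo and Tao~\cite{GT}. The new point here is that the symbol only has to vanish in one direction in the generalized Jacobian, the direction given by the periods of the chain.

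\section{Computational Tools}

After a substitution $(x,y)\mapsto(xy^n,y)$, which preserves $m(P)$, the coefficient of the highest power of $y$ in $P$ is a monomial $\lambda x^l$. We fix such coordinates throughout. Every factor of $P$ then has the same shape.

Let $K\subset\C$ be a countable algebraically closed field containing the coefficients of $P$; for algebraic coefficients we take $K=\Qb$. Let $Z\subset(\C^*)^2$ be a reduced curve over $K$ containing the zero-locus of $P$. We will add components to $Z$ when convenient. Write $U$ for the normalization of $Z$, $X$ for its smooth completion, and $S=X\smallsetminus U$. These curves may be disconnected. A \textit{chain} is a piecewise smooth 1-chain on $U(\C)$, with rational coefficients, whose boundary is supported in $U(K)$.

Orient the set $|x|=1$ on the components of $P=0$ by increasing $\arg x$. Give its arcs weight $1$, $\frac12$ or $0$ according as $|y|>1$, $|y|=1$ or $|y|<1$ along them, times the multiplicity of the component. This is the Deninger chain $\gamma_P$. Its support is compact in $U$, since $y$ is bounded when $|x|=1$, and Jensen's formula gives
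\begin{equation} 2\pi m(P)=2\pi\log|\lambda|-\int_{\gamma_P}\eta. \label{jensen}\end{equation}
Write $\partial\gamma_P=\sum e_u[u]$ with $e_u\ne0$. Each such $u\in U$ lies over a toric point, and we call it a \textit{toric place}. If $x$ is unramified at $u$, then $|x|=1$ is an analytic arc near $u$ on which $\log|y|$ is not identically zero, so $u$ is an isolated point of the real algebraic set $|x|=|y|=1$. Hence the toric places are algebraic when $P\in\Qb[x,y]$. (Otherwise we enlarge $K$ to contain them.)

For $P\in\Qb[x,y]$, let $F_u$ be the field of definition of the branch $u$, that is, the fixed field of its stabilizer in $\Gal(\Qb/\Q)$. It contains $\mu=x(u)$ and $\nu=y(u)$, and equals $\Q(\mu,\nu)$ at a nonsingular zero of a polynomial over $\Q$. At the singular points allowed in~\cite{Van}, the branches correspond to the roots, all simple, of a local edge polynomial, and the field used there is obtained by adjoining these roots to $\Q(\mu,\nu)$. So it contains $F_u$.

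For a field $L$ put $\Lambda(L)=\bigwedge^2(L^*\otimes\Q)$ and $\st z=z\wedge(1-z)$. Extend $\st{\,\cdot\,}$ and $D$ linearly to rational combinations of symbols $[z]$, with $[0]=[1]=[\infty]=0$. \emph{From now on $K_2$ and Bloch groups are tensored with $\Q$.} Thus $K_2(L)$ is $\Lambda(L)$ modulo the elements $\st z$, and $\{f,g\}$ is the class of $f\wedge g$. By specialization and transfer, $K_2(L)\to K_2(L')$ is injective for every extension $L'/L$.

Suppose that $f_j,g_j$ are units on a smooth connected curve $W$ over $K$, and that $\sum n_j\,f_j\wedge g_j=\st\beta$ with $\beta\in\Q[K(W)]$. In the language of~\cite{BR}, $\beta$ is a \textit{triangulation}. Then
\begin{equation} \sum n_j\,\eta(f_j,g_j)=dD(\beta),\qquad \sum n_j\,f_j(w)\wedge g_j(w)=\st{\beta(w)}\quad\text{for all } w\in W(\C). \label{special}\end{equation}
For the second formula, apply the homomorphism sending a function to its leading coefficient in a local parameter at $w$. It takes $\st h$ to $\st{h(w)}$, even when $h(w)$ is $0$, $1$ or $\infty$.

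Let $G$ be the generalized Jacobian of $X$ with modulus $S$, taken component by component~\cite[Ch.~V]{Ser}. Its points are the divisors on $U$ of degree zero on each component, modulo divisors of functions equal to 1 on $S$. It is an extension of the Jacobian of $X$ by a torus. Every algebraic subgroup of $G$ is defined over $K$, since its torsion points are Zariski dense. Analytically, $\Lie G$ is dual to the space of differentials on $X$ with at most simple poles along $S$, and $G(\C)=\Lie G/H_1(U,\Z)$. Integration over a chain $\gamma$ gives a vector $\per\gamma\in\Lie G$, and $\exp(\per\gamma)$ is the class of $\partial\gamma$ when $\gamma$ has integer coefficients.

For a divisor $E=\sum n_p[p]$ on $U$ put $\alpha(E)=\sum n_p\,x(p)\wedge y(p)$. For $s\in S$ let
\[ \tau_s=\pm\bigl(y^{\ord_sx}/x^{\ord_sy}\bigr)(s) \]
be the tame symbol. On the curve of a tempered polynomial every $\tau_s$ is a root of unity~\cite{FRV}.

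\begin{prop} The map $\alpha$ induces a homomorphism $\Phi\colon G(\C)\to K_2(\C)$, which commutes with $\mathrm{Aut}(\C/K)$. If $h$ has no zero or pole on $S$, then
\begin{equation} \Phi(\dv h)=\sum_{s\in S}\{h(s),\tau_s\}. \label{recip}\end{equation}
\end{prop}

\pf The Weil-Suslin reciprocity law~\cite[Ch.~7]{GS} says that the residues of the Milnor symbol $\{h,x,y\}$ at the points of $X$ add up to zero in $K_2(\C)$. The residue is $\ord_p(h)\{x(p),y(p)\}$ at $p\in U$ and $\{\tau_s,h(s)\}$ at $s\in S$. This gives~(\ref{recip}), whose right side vanishes if $h=1$ on $S$. So $\Phi$ is well defined, and its equivariance is clear. \fp

We can now introduce our invariant, which plays the part that the Dehn invariant plays for polyhedra. For a chain $\gamma$ and $t\in\C$ put
\[ \delta_\gamma(t)=\Phi\bigl(\exp(t\per\gamma)\bigr)\in K_2(\C). \]
This is $\Q$-linear in $\gamma$ and does not change when components are added to $Z$. For example, on the line $y=b$ we have $G=\C^*$, and the path $x=e^{rA}$, $0\le r\le1$, has invariant $\{e^{tA},b\}$. In particular the circle $\kappa_b$ given by $|x|=1$, $y=b$ has invariant $\{e^{2\pi it},b\}$, while $\int_{\kappa_b}\eta=-2\pi\log|b|$. In view of~(\ref{jensen}) we define
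\[ \delta_P(t)=\delta_{\gamma_P}(t)+\{e^{2\pi it},\lambda\}. \]
We say that $P$ is \textit{balanced, with constant} $a\in\Qb^*$, if
\begin{equation} \delta_P(t)=\{e^{2\pi it},a\}\qquad\text{for all }t\in\C. \label{balanced}\end{equation}
Equivalently, the chain $\gamma_0=\gamma_P+\kappa_{\lambda/a}$ has invariant zero. Note that in any case
\begin{equation} 2\pi m(P)=2\pi\log|a|-\int_{\gamma_0}\eta. \label{gammazero}\end{equation}

\section{Recognizing Balanced Polynomials}

Condition~(\ref{balanced}) can often be checked with no computation in $K_2(\C)$. We begin with two sufficient conditions. The first is the hypothesis of~\cite{BR}; the second involves only ordinary abelian integrals.

\begin{prop} \label{suff}
{\rm(i)} If $\{x,y\}=0$ in the function field of every component of the curve of $P\in\Qb[x,y]$, then $P$ is balanced with constant $\lambda$.

{\rm(ii)} If $P$ is tempered and $\int_{\gamma_P}\psi=0$ for every holomorphic differential $\psi$ on $X$, then $P$ is balanced with constant $1$.
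\end{prop}

\pf Take $Z$ to be the curve of $P$. In case (i), $\Phi=0$ by~(\ref{special}). In case (ii), $\per\gamma_P$ is tangent to the kernel of the map from $G$ to the Jacobian. This kernel consists of classes $\dv h$, on which $\Phi$ vanishes by~(\ref{recip}), and $\lambda$ is a root of unity. \fp

For rational curves the condition reduces to a multiplicative relation among finitely many algebraic numbers.

\begin{prop} \label{rational}
Let $P\in\Qb[x,y]$ be parametrizable, and choose a parameter $z$ over $\Qb$ with $\infty\in S$. Put $L_s=\int_{\gamma_P}dz/(z-s)$. Then $P$ is balanced with constant $a$ if and only if
\begin{equation} \sum_{s\ne\infty}L_s\otimes\tau_s=2\pi i\otimes(a/\lambda)\quad\text{in }\C\otimes_\Z\Qb^*. \label{tensor}\end{equation}
Such an $a$ exists if and only if $\sum_u\sum_{s\ne\infty}e_u\,(u-s)\otimes\tau_s=0$ in $\Qb^*\otimes_\Z\Qb^*$.
\end{prop}

\pf The forms $dz/(z-s)$ are a basis of the dual of $\Lie G$. If $h(\infty)=1$, the integral of $dz/(z-s)$ over an integral 1-chain with boundary $\dv h$ is a logarithm of $h(s)$. So $\exp(t\per\gamma_P)$ is the class of $\dv h$ for any $h$ with $h(\infty)=1$ and $h(s)=e^{tL_s}$. By~(\ref{recip}), $\delta_{\gamma_P}(t)=\sum\{e^{tL_s},\tau_s\}$.

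For the first claim it remains to see that the map sending $L\otimes\tau$ to the function $t\mapsto\{e^{tL},\tau\}$ is injective. Write an element of its kernel as $\sum A_j\otimes b_j$ with the $A_j$ linearly independent over $\Q$. For all but countably many $t$ the numbers $X_j=e^{tA_j}$ are algebraically independent over $\Qb$. Then $\sum\{X_j,b_j\}=0$ in $K_2(\Qb(X_1,X_2,\ldots))$, and the tame symbol along $X_j=0$ shows that $b_j$ is a root of unity. So the element is zero.

The kernel of $\exp\otimes1\colon\C\otimes\Qb^*\to\C^*\otimes\Qb^*$ is $2\pi i\otimes\Qb^*$, and this gives the second claim. \fp

As a first example take $P=x^2-2xy+y^2-4y+4$, which is not tempered. Vandervelde found that $\pi m(P)=\frac{15}4D(\omega)+\pi\log2$, and remarked that the roots of the edge polynomials drop out. Here $x=(z+1)^2$, $y=z^2+1$, and $\gamma_P$ is the arc $z=e^{i\varphi}-1$, $\frac\pi3\le\varphi\le\frac{5\pi}3$. Up to roots of unity $\tau_{-1}=4$ and $\tau_{\pm i}=\frac12$, while $L_{-1}=4\pi i/3$ and $L_i+L_{-i}=2\pi i/3$. The left side of~(\ref{tensor}) is $2\pi i\otimes2$, so $P$ is balanced with constant 2, in agreement with his formula.

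By contrast, $3x+4y+5$ is not balanced. Its toric points are $(u,iu)$ and its conjugate, where $u=(-3+4i)/5$. With $z=x$ the tame symbols at $0$ and $-\frac53$ are $\pm\frac54$ and $\pm\frac35$, and the sum in Proposition~\ref{rational} is $\pm(u^2\otimes\frac34)\ne0$.

Next consider the tempered polynomial in~(\ref{exthree}). Its discriminant in $y$ is $-x(4x^2+7x+4)$, so it has genus one. For $x=e^{i\varphi}$ the equation reads $y^2+y+c=0$ with $c=|1+x|^2$. The roots lie in $[-1,0]$ when $c\le\frac14$, and both have modulus $\sqrt c$ otherwise. So $\gamma_P$ is the full preimage under $x$ of the arc $|\varphi|\le\frac{2\pi}3$, and
\[ \pi m(P)=\int_0^{2\pi/3}\log c\,d\varphi=2D(\xi_6)=3D(\omega). \]
A holomorphic differential has trace zero on $\mathbb{P}^1$, so Proposition~\ref{suff}(ii) applies. Yet $\eta$ is not exact. Indeed, consider the loop which crosses the arc $c\le\frac14$ along the root $y_1$ of larger modulus and returns along the other root $y_2$. It may be moved off the point $(-1,0)$, where $|\tau_s|=1$, and the period of $\eta$ on it is $-\int\log|y_1/y_2|\,d\varphi\neq0$.

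Our last source of examples is variational. Rodriguez Villegas~\cite{FRV} studied the derivative of $m$ in a family as a period. We need this idea for curves that may meet the torus in any way.

\begin{prop} \label{critical}
Suppose that $m$ has a local minimum at $P\in\C[x,y]$ when the coefficients at the interior lattice points of the Newton polygon vary in $\C$. Then $\int_{\gamma_P}\psi=0$ for every holomorphic differential $\psi$ on $X$.
\end{prop}

\pf Changing the interior coefficients of a factor of $P$ changes only interior coefficients of $P$. So we may assume that $P$ is irreducible, of positive genus and of degree $d$ in $y$, and that $Z$ is its curve. Every holomorphic differential has the form
\[ \psi=\frac{Q\,dx}{xy\,P_y} \]
with $Q$ supported at interior lattice points. This is adjunction: $\psi$ is a section of the dualizing sheaf of the closure of $Z$ in a smooth toric surface $\Sigma$ adapted to the polygon, and so is the residue of a 2-form, because $H^1(\Sigma,\Omega^2)=0$.

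Call an arc of $U$ on which $|x|=|y|=1$ a toric arc. We claim that if $\psi$ is real along every toric arc, then for real $\epsilon$
\begin{equation} \frac d{d\epsilon}\,m(P+\epsilon Q)\Big|_{\epsilon=0}=-\frac1{2\pi}\im\int_{\gamma_P}\psi. \label{deriv}\end{equation}
For all but finitely many $x=e^{i\varphi}$ the roots $y_1,\ldots,y_d$ are distinct and nonzero, and $Q/P=\sum c_j/(y-y_j)$. On the $j$th branch $\psi=i(c_j/y_j)\,d\varphi$. Since $\psi$ is holomorphic on $X$ and the $y_j$ are bounded, $C(\varphi)=\sum|c_j|$ is integrable. Each root of $P+\epsilon Q$ lies within $|\epsilon|C$ of some $y_j$, because elsewhere $|\epsilon Q/P|<1$. By continuity the root $y_j(\epsilon)$ starting at $y_j$ stays in one component of the union of these $d$ discs, so $|y_j(\epsilon)-y_j|\le2d|\epsilon|C$. As $\log^+|y|$ is Lipschitz, dominated convergence lets us differentiate Jensen's formula under the integral sign. The derivative of $\log|y_j(\epsilon)|$ is $-\re(c_j/y_j)$, which vanishes on toric arcs by assumption. This proves~(\ref{deriv}).

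If there are no toric arcs, apply~(\ref{deriv}) to $\psi$ and $i\psi$. Otherwise $\iota(x,y)=(1/\bar x,1/\bar y)$ fixes infinitely many points of $Z$, so it induces an antiholomorphic involution of $X$. The differentials with $\iota^*\psi=\bar\psi$ span all the holomorphic ones over $\C$. They are real along toric arcs, so $\im\int_{\gamma_P}\psi=0$. Moreover $\gamma_P+\iota_*\gamma_P$ is the boundary of the region $|x|\le1$ in $X$, so $\re\int_{\gamma_P}\psi=0$ as well. \fp

\section{The Bloch Group and Galois Descent}

Let $\mathcal P(L)$ be $\Q[L]$ modulo $[0]$, $[1]$ and the five-term relations. The Bloch group $B(L)$ is the kernel of $\st{\,\cdot\,}\colon\mathcal P(L)\to\Lambda(L)$. We rely on three known results. The first is due to Garland~\cite{Gar}. For the other two, which come from work of Borel, Bloch and Suslin, see~\cite{NY} and~\cite[Theorem~B]{BR}.

\begin{thm} \label{known} Let $F\subset\Qb$ be a number field.

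{\rm(i)} The map $\mathcal P(F)\to\Lambda(F)$ is onto.

{\rm(ii)} If $\theta\in B(\Qb)$ and $D(\theta^\sigma)=0$ for all $\sigma\in\Gal(\Qb/\Q)$, then $\theta=0$.

{\rm(iii)} Every element of $B(\Qb)$ fixed by $\Gal(\Qb/F)$ comes from $B(F)$.
\end{thm}

A balanced polynomial need not have a triangulation, so we look for triangulations on other curves. A \textit{family} is a smooth connected affine curve $W$ over $K$ together with an integer combination $c=\sum n_j[p_j]$ of morphisms $p_j\colon W\to U$, of degree zero on each component of $U$. Constant morphisms are allowed. A point $w$ gives a divisor $c(w)$, and a path $\ell$ with ends in $W(K)$ gives a chain $c_*\ell$. We say that the family \textit{lies in} a subgroup of $G$ if the classes of all the $c(w)$ do.

The morphism $W\to G$ induces a homomorphism from the generalized Jacobian of $W$. Its image $G_c$ is a connected algebraic subgroup, generated by the differences $c(w)-c(w')$, and
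\begin{equation} \per(c_*\ell)\in\Lie G_c,\qquad H_1(G_c,\Q)=c_*H_1(W,\Q). \label{family}\end{equation}
Every connected algebraic subgroup $H'$ of $G$ is a finite sum of groups $G_c$ with $c$ lying in $H'$. Indeed, $H'$ is generated by finitely many irreducible curves over $K$ through the origin, and the generic point of each is represented by a divisor over a finite extension of its function field.

A family is \textit{triangulated} if $\alpha(c)=\st\beta$ for some $\beta\in\Q[K(W)]$. If $\ell$ runs from $w'$ to $w$, then~(\ref{special}) gives
\begin{equation} \int_{c_*\ell}\eta=D\bigl(\beta(w)-\beta(w')\bigr),\qquad \alpha(\partial c_*\ell)=\st{\beta(w)-\beta(w')}. \label{stokes}\end{equation}
Finally, let $H$ be the largest connected algebraic subgroup of $G$ such that $\Phi(H(\C))=0$. It exists because a sum of such subgroups is another one. The next result says that $\delta_\gamma$ is the only obstruction to evaluating $\int_\gamma\eta$ by means of~(\ref{stokes}).

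\begin{prop} \label{key} For a chain $\gamma$ the following are equivalent.

{\rm(a)} $\delta_\gamma=0$.

{\rm(b)} $\per\gamma\in\Lie H$.

{\rm(c)} Up to a boundary in $U$, $\gamma$ is a rational combination of chains $c_*\ell$ from triangulated families.

\noindent If these hold and $\gamma$ is closed, the paths $\ell$ may be taken closed, so that $\int_\gamma\eta=0$.
\end{prop}

\pf Clearly (b) implies (a). Assume (a), and let $H'$ be the Zariski closure of $\exp(\C\per\gamma)$. It is a connected algebraic subgroup, hence defined over $K$. It has countably many proper subvarieties over $K$, and each contains $\exp(t\per\gamma)$ for only countably many $t$. So $\Phi$ vanishes at some point of $H'$ that is generic over $K$. Since $\mathrm{Aut}(\C/K)$ permutes the generic points transitively, $\Phi$ vanishes at all of them. Every point of $H'(\C)$ is a difference of two generic points. Hence $H'\subset H$, which gives (b).

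For a triangulated family, (\ref{special}) shows that $\Phi(c(w))=0$ for all $w\in W(\C)$, so $G_c\subset H$. By~(\ref{family}), (c) implies (b).

Now assume (b). Note that every family lying in $H$ is triangulated: evaluate at a point of $W(\C)$ that is generic over $K$, and use the injectivity of $K_2(K(W))\to K_2(\C)$. Write $H=\sum G_{c_j}$ with such families. We may scale $\gamma$ to have integer coefficients, and then the class of $\partial\gamma$ is in $H(K)$. So $\partial\gamma$ is an integer combination of divisors $c_j(w)-c_j(w')$ at $K$-points, and of divisors $\dv h$, where $h$ is a nonconstant function over $K$ on one component, equal to 1 at the points of $S$ on it.

The divisors $\dv h$ come from triangulated families too. Take a finite branched cover $t\colon W\to\mathbb{P}^1\smallsetminus\{1\}$ over which the generic fiber of $h$ splits into sections $q_k$. These avoid $S$. For $c=\sum[q_k]-h^*[\infty]$, the divisor $c(w)$ is that of $(h-t(w))/(1-t(w))$, which is zero in $G$. So $c$ lies in $H$, and $\dv h=c(w)-c(w')$ whenever $t(w)=0$ and $t(w')=\infty$.

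After subtracting chains $c_*\ell$ from triangulated families we may therefore assume that $\gamma$ is closed, and (b) still holds. Its homology class then belongs to
\[ H_1(G,\Q)\cap\Lie H=H_1(H,\Q)=\sum c_{j*}H_1(W_j,\Q). \]
This proves (c), and together with~(\ref{stokes}) it proves the last assertion. \fp

We come to the main result.

\begin{thm} \label{main}
Let $P\in\Qb[x,y]$ be balanced with constant $a$. Then
\begin{equation} \pi m(P)=\pi\log|a|+\sum_uD(\vartheta_u),\qquad \vartheta_u\in B(F_u), \label{formula}\end{equation}
where $u$ runs over the toric places of $P$.
\end{thm}

We state two corollaries ahead of the proof. The first is immediate from Proposition~\ref{suff}, since a rational curve has no holomorphic differentials. It contains the main theorem of~\cite{Van}, and dispenses with the hypotheses on toric points made there and in~\cite{BR}.

\begin{cor} \label{corone}
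Let $P\in\Qb[x,y]$ be tempered. If $P$ is parametrizable, or if $\{x,y\}=0$ on each component of its curve, then $\pi m(P)=\sum_uD(\vartheta_u)$ with $\vartheta_u\in B(F_u)$.
\end{cor}

As in those papers, if $F_u$ has degree $n$ and one pair of complex embeddings, Borel's theorem~\cite[Theorem~A]{BR} turns $D(\vartheta_u)$ into a rational multiple of $|\mathrm{disc}\,F_u|^{3/2}\pi^{2-2n}\zeta_{F_u}(2)$.

\begin{cor} \label{cortwo}
Fix a tempered polynomial, and let the coefficients at the interior lattice points of its Newton polygon vary in $\C$. Then $\pi m$ attains its minimum, and its value at every local minimum $P$ belongs to $D(B(\Qb))$. If $P$ has algebraic coefficients, then~(\ref{formula}) holds with $a=1$. The same conclusions hold for every tempered $P$ such that all holomorphic differentials have integral zero over $\gamma_P$.
\end{cor}

We first prove Theorem~\ref{main}.

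\medskip
\pf Let $Z$ consist of the curve $P=0$, the line $y=\lambda/a$, and all their Galois conjugates. Then $\Gal(\Qb/\Q)$ acts on $U(\Qb)$, and takes triangulated families to triangulated families. Let $\mathcal E$ be the space of all divisors of the form
\[ E=\sum r_j\bigl(c_j(w_j)-c_j(w_j')\bigr),\qquad r_j\in\Q, \]
where $(W_j,c_j)$ is a family with a triangulation $\beta_j$ and $w_j,w_j'\in W_j(\Qb)$. Put
\[ \theta(E)=\sum r_j\bigl(\beta_j(w_j)-\beta_j(w_j')\bigr)\in\mathcal P(\Qb). \]

We claim that $\theta(E)$ depends only on $E$. It suffices to consider an expression for $E=0$. The corresponding element $\theta$ lies in $B(\Qb)$ by~(\ref{stokes}). Given $\sigma\in\Gal(\Qb/\Q)$, choose a path $\ell_j$ on $W_j^\sigma$ from $(w_j')^\sigma$ to $w_j^\sigma$. The chain $\sum r_j(c_j^\sigma)_*\ell_j$ has boundary $E^\sigma=0$, and the integral of $\eta$ over it is $D(\theta^\sigma)$. This integral vanishes by the last assertion of Proposition~\ref{key}. So $\theta=0$ by Theorem~\ref{known}(ii).

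Thus $\theta\colon\mathcal E\to\mathcal P(\Qb)$ is linear and Galois equivariant, and $\st{\theta(E)}=\alpha(E)$. Since $P$ is balanced, Proposition~\ref{key} applies to $\gamma_0$. Hence $\partial\gamma_P=\partial\gamma_0$ lies in $\mathcal E$, and by~(\ref{gammazero}) and~(\ref{stokes})
\begin{equation} 2\pi m(P)=2\pi\log|a|-D\bigl(\theta(\partial\gamma_P)\bigr). \label{global}\end{equation}

It remains to distribute this element among the toric places. Let $T$ be the finite set of their Galois conjugates. By Theorem~\ref{known}(i), the restriction of $\theta$ to $\mathcal E\cap\Q[T]$ extends to a linear map $\tilde\theta\colon\Q[T]\to\mathcal P(\Qb)$ with $\langle\tilde\theta(E)\rangle=\alpha(E)$. The maps $\sigma\tilde\theta\sigma^{-1}$ are finite in number and have the same properties. Replacing $\tilde\theta$ by their average, we may assume that it is equivariant. Then $\tilde\theta([u])$ is fixed by $\Gal(\Qb/F_u)$.

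Let $u$ be a toric place over $(\mu,\nu)$. By Theorem~\ref{known}(i) again, $\mu\wedge\nu=\st{\beta_u}$ for some $\beta_u\in\mathcal P(\Q(\mu,\nu))$. Complex conjugation inverts both $\mu$ and $\nu$, so it preserves $\Q(\mu,\nu)$ and fixes $\mu\wedge\nu$. Therefore
\[ \theta_u=\tilde\theta([u])-\tfrac12(\beta_u+\bar\beta_u) \]
lies in $B(\Qb)$ and is fixed by $\Gal(\Qb/F_u)$. By Galois descent it comes from $B(F_u)$. Finally $D(\beta_u+\bar\beta_u)=0$, so $D(\theta(\partial\gamma_P))=\sum e_uD(\theta_u)$. By~(\ref{global}), the elements $\vartheta_u=-\frac12e_u\theta_u$ satisfy~(\ref{formula}). \fp

We now deduce Corollary~\ref{cortwo}.

\medskip
\pf In bounded degree $m$ is continuous~\cite{Boy}, and a bound on $m$ bounds the coefficients~\cite{Mah}. So the minimum exists. By Propositions~\ref{critical} and~\ref{suff}(ii), the polynomials in question are balanced with constant~1, and Theorem~\ref{main} settles the case of algebraic coefficients.

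In general, Proposition~\ref{key} and~(\ref{stokes}) give $2\pi m(P)=-D(\theta)$ with $\theta\in\mathcal P(\C)$ and $\st\theta=\alpha(\partial\gamma_P)$. The last element is fixed by complex conjugation. So $\frac12(\theta-\bar\theta)$ lies in $B(\C)$, and it has the same dilogarithm as $\theta$. We conclude with the well-known rigidity property $D(B(\C))=D(B(\Qb))$. To recall its proof, let $\sum n_j[z_j]\in B(\C)$, and regard the $z_j$ as functions on the smooth locus of the irreducible variety $\mathrm{Spec}\,\Qb[z_j^{\pm1},(1-z_j)^{-1}]$. There $\sum n_j\st{z_j}=0$, so $\sum n_jD(z_j)$ is constant and may be evaluated at an algebraic point. \fp

\section{The Converse of the Main Result}

Proposition~\ref{key} shows, with no hypothesis, that the balanced polynomials are exactly those for which some chain $\gamma_P+\kappa_{\lambda/a}$ can be assembled from triangulated families. To exclude an accidental numerical identity for the remaining polynomials is a problem in transcendence, which we cannot solve unconditionally. We will assume the following two statements.

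\medskip
\noindent{\bf(P)} {\it Let $Z\subset Y$ be varieties over $\Qb$, let $\Omega$ be a class in the algebraic de Rham cohomology $H^n_{\rm dR}(Y,Z)$, and let $\Gamma\in H_n(Y,Z;\Q)$. If $\int_\Gamma\Omega=0$, then $\Omega$ vanishes on a mixed Hodge substructure of $H_n(Y,Z;\Q)$ containing $\Gamma$.}

\medskip
This follows from the period conjecture of Grothendieck and Kontsevich-Zagier~\cite[Ch.~13]{HM}. That conjecture forces $\Omega$ to vanish on the orbit of $\Gamma$ under the motivic Galois group, and the orbit spans a submotive.

For units $f,g$ on a smooth curve $W$, the Bloch-Beilinson regulator is a homomorphism $\reg(f\wedge g)\colon H_1(W,\Q)\to\C/\pi^2\Q$, linear in $f\wedge g$ and compatible with pullback. On a cycle whose image under $(f,g)$ bounds a 2-chain in $(\C^*)^2$, its value is the integral of $\Omega=\frac{dx}x\wedge\frac{dy}y$ over that 2-chain. On a small loop around a puncture $s$ its value is $\pm2\pi i\log\tau_s$; see~\cite{Bei,De2}. The second assumption is the expected injectivity of this regulator over $\Qb$.

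\medskip
\noindent{\bf(R)} {\it If $f_j,g_j$ are units on a smooth connected curve $W$ over $\Qb$ and $\sum n_j\reg(f_j\wedge g_j)=0$, then $\sum n_j\{f_j,g_j\}=0$ in $K_2(\Qb(W))$.}

\begin{thm} \label{converse}
Let $P$ have real algebraic coefficients. Assume {\rm(P)}, and also {\rm(R)} if some component of $P=0$ has positive genus. For an algebraic number $a>0$ the following are equivalent.

{\rm(a)} $P$ is balanced with constant $a$.

{\rm(b)} A formula~(\ref{formula}) holds.

{\rm(c)} $\pi m(P)-\pi\log a\in D(B(\Qb))$.
\end{thm}

\pf We need only show that (c) implies (a). Write $2\pi m(P)=2\pi\log a+D(\theta)$ with $\theta=\sum n_j[z_j]\in B(\Qb)$. We must prove that $\delta_{\gamma_0}=0$. The first step is to complete $\gamma_0$ to a boundary in $(\C^*)^2$, enlarging $Z$ as needed.

Let $\ell_j$ be a path on the line $x+y=1$ from $x=\frac12$ to $x=z_j$, and put $\gamma_1=\gamma_0+\sum n_j\ell_j$. Then $\int_{\gamma_1}\eta=0$ by~(\ref{gammazero}), and $\delta_{\gamma_1}=\delta_{\gamma_0}$ because $\Phi$ vanishes for this line. As $P$ is real, $\bar\gamma_0=-\gamma_0$. So complex conjugation both fixes and negates $\alpha(\partial\gamma_0)$, which is therefore zero. Hence $\alpha(\partial\gamma_1)=\st\theta=0$.

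Let $\mathcal L$ be the $\Q$-vector space of logarithms of algebraic numbers. For $A,A'\in\mathcal L$ there are two broken paths from $(1,1)$ to $(e^A,e^{A'})$, which move first one coordinate and then the other along $e^{rA}$ and $e^{rA'}$, $0\le r\le1$. Let $\varrho(A,A')$ be their average. Then
\[ \int_{\varrho(A,A')}\eta=\tfrac12(\re A\im A'-\re A'\im A),\qquad \delta_{\varrho(A,A')}(t)=\tfrac12\bigl(\{e^A,e^{tA'}\}-\{e^{A'},e^{tA}\}\bigr). \]
Both are linear functions of $A\wedge A'\in\bigwedge^2\mathcal L$. Write $\partial\gamma_1=\sum r_p[p]$ with $p$ lying over $(e^{A_p},e^{A_p'})$. Since $\alpha(\partial\gamma_1)=0$, we have $\sum r_pA_p\wedge A_p'=2\pi i\wedge A_0$ for some $A_0\in\mathcal L$. So
\[ \gamma_2=\gamma_1-\sum r_p\,\varrho(A_p,A_p')+\varrho(2\pi i,A_0)-\varrho(0,A_0) \]
has the same integral and the same invariant as $\gamma_1$, and its image in $Z$ is a cycle. Adding multiples of the unit circles on the lines $x=1$ and $y=1$, which affects neither quantity, we may assume that this cycle bounds a 2-chain $\Gamma_2$ in $(\C^*)^2$.

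Put $\gamma=\frac12(\gamma_2-\bar\gamma_2)$ and $\Gamma=\frac12(\Gamma_2-\bar\Gamma_2)$. The invariant of $\gamma_2-\gamma_0$ vanishes, hence so does that of its conjugate, and thus $\delta_\gamma=\delta_{\gamma_0}$. The number $\int_\Gamma\Omega$ is purely imaginary, and $\im\Omega=d\eta$. By Stokes' theorem $\int_\Gamma\Omega=i\int_\gamma\eta=0$. Now (P) gives a mixed Hodge substructure $N$ of $H_2((\C^*)^2,Z;\Q)$ that contains $\Gamma$ and on which $\Omega$ vanishes. Its image $M$ in $H_1(Z,\Q)$ is a substructure containing the class of $\gamma$.

We use Deligne's description of $H_1(Z,\Q)$ in~\cite[\S10]{De1}. Its part of negative weight is $W_{-1}=H_1(U,\Q)=H_1(G,\Q)$, and the quotient is of type $(0,0)$. The space $H_1(Z,\C)/F^0$ is $\Lie G$, and a cycle maps to the period vector of its lift to $U$. Substructures of $H_1(G,\Q)$ correspond to connected algebraic subgroups of $G$. So $W_{-1}M=H_1(H',\Q)$ for such a subgroup $H'$. Since $M_\C=W_{-1}M_\C+F^0M_\C$, we get $\per\gamma\in\Lie H'$. Each class in $H_1(H',\Q)$ is the boundary of an element of $N$, so $\reg(x\wedge y)$ vanishes on it.

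It remains to see that $H'\subset H$. For a family lying in $H'$, the regulator of $\alpha(c)$ vanishes by~(\ref{family}). By (R) the family is triangulated, so $G_c\subset H$. These groups generate $H'$.

If every component of $P=0$ is rational we can avoid (R). Then $G$ is a torus, and $H'$ is generated by one-parameter subgroups $z\mapsto\dv h_z$, where $h_z(s)=z^{k_s}$ with $k_s\in\Z$. The homology class of such a subgroup is the sum of $k_s$ small loops around each $s$. The regulator vanishes on it, so $\tau=\prod\tau_s^{k_s}$ is a root of unity. By~(\ref{recip}), $\Phi(\dv h_z)=\{z,\tau\}=0$.

In both cases $\per\gamma\in\Lie H$, so $\delta_{\gamma_0}=\delta_\gamma=0$. \fp

\section{Illustrations of the Main Result}

We first apply Corollary~\ref{cortwo} in a family of elliptic curves. Write $s=x+1/x$ and
\[ P_k=x^2\bigl(y^2+(s+k)y+s^2+2s\bigr),\qquad \tfrac34\le k\le\tfrac54. \]
These polynomials are tempered. The discriminant $\Delta(s)=(s+k)^2-4s(s+2)$ has two distinct roots, neither equal to $\pm2$, so each curve has genus one. There are no toric arcs, since the Newton polygon is not centrally symmetric. For $x=e^{i\varphi}$ the two roots contribute opposite amounts to~(\ref{deriv}) when both are outside the unit circle. Apart from finitely many $\varphi$, exactly one is outside if and only if $|s+k|>(s+1)^2$. Thus
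\[ \frac d{dk}\,m(P_k)=\frac1{2\pi}\int_{s+k>(s+1)^2}\frac{d\varphi}{\sqrt{\Delta(s)}}-\frac1{2\pi}\int_{s+k<-(s+1)^2}\frac{d\varphi}{\sqrt{\Delta(s)}}. \]
Only the second domain is nonempty at $k=\frac34$, and only the first at $k=\frac54$. So these incomplete elliptic integrals agree at some $k_0$ in between. The integral of the real holomorphic differential over $\gamma_{P_{k_0}}$ is purely imaginary, so by~(\ref{deriv}) it is zero. We conclude that $\pi m(P_{k_0})\in D(B(\Qb))$.

Theorem~\ref{main} does not specify the elements $\vartheta_u$. In the two cases left open in~\cite{Van}, their dilogarithms can be found from short triangulations.

\begin{prop} Formula~(\ref{exone}) holds. \end{prop}

\pf On the curve we have $1+x+x^2=-y(1+y)$, $1+y+y^2=-x(1+x)$, and
\[ 1+x+y=-(x^2+y^2)=(1+x)^2+(1+y)^2. \]
Put $w_1=x\wedge y$, $w_2=x\wedge(1+y)+(1+x)\wedge y$ and $w_3=(1+x)\wedge(1+y)$. Then
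\begin{align*}
\st{x^3}-3\st x-\st{y^3}+3\st y&=6w_1+3w_2,\\
-2\st{-x(1+x)}&=-2w_1-2w_2-2w_3,\\
\st{\tfrac{-x}{1+y}}-\st{\tfrac{-y}{1+x}}-\tfrac12\st{-\tfrac{x^2}{y^2}}-\tfrac12\st{-\tfrac{(1+x)^2}{(1+y)^2}}&=2w_1-w_2+2w_3.
\end{align*}
The right sides add up to $6w_1$. Let $6V$ be the sum of the left sides with each $\st z$ replaced by $D(z)$. Then $dV=\eta$, and $V$ is odd under conjugation.

The toric points are $(\zeta,\bar\zeta)$ for the four primitive fifth roots of unity $\zeta$, along with $(\omega,-1)$, $(-1,\bar\omega)$ and their conjugates. There are no others, since the conic meets the quartic $x^2y^2P(1/x,1/y)=0$ in at most eight points. At $(\zeta,\bar\zeta)$ the terms with arguments $-x/(1+y)$, $-y/(1+x)$ and $-x(1+x)$ cancel. The duplication formula then gives
\[ V(\zeta,\bar\zeta)=-\tfrac{25}{24}D(\zeta)-\tfrac5{24}D(\zeta^2),\qquad V(\omega,-1)=V(-1,\bar\omega)=-\tfrac38D(\omega). \]

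By symmetry $\pi m(P)$ is the integral of $-dV$ over the part of $\gamma_P$ with $0\le\varphi\le\pi$, where $x=e^{i\varphi}$. The two initial points over $x=1$ are conjugate, so their contributions cancel. Along the curve
\[ \frac{d\log|y|}{d\varphi}=\im\frac{x(2x+1)}{y(2y+1)}. \]
This is negative at $(\xi_5,\bar\xi_5)$, $(\omega,-1)$ and $(-1,\bar\omega)$, which are therefore terminal points. It is positive at $(\xi_5^2,\bar\xi_5^2)$, an initial point, and at $(-1,\omega)$, which belongs to the other half of $\gamma_P$. Hence
\[ \pi m(P)=V(\xi_5^2,\bar\xi_5^2)-V(\xi_5,\bar\xi_5)+\tfrac34D(\omega)=\tfrac54D(\xi_5)-\tfrac56D(\xi_5^2)+\tfrac34D(\omega), \]
as claimed. \fp

\begin{prop} Formula~(\ref{extwo}) holds. \end{prop}

\pf With $Y=y/x$ and $s=x+1/x$ the equation becomes $Y^2+sY+s^2+s-1=0$. Let $x=e^{i\varphi}$. Both roots lie outside the unit circle for $0\le\varphi<\frac\pi3$, neither does for $\frac\pi3<\varphi<\frac\pi2$, and exactly one does for $\frac\pi2<\varphi<\pi$. The first interval contributes to $\pi m(P)$ the amount
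\[ \int_0^{\pi/3}\log\Bigl|\frac{1-x^5}{1-x}\Bigr|\,d\varphi=\tfrac65D(\xi_6)=\tfrac95D(\omega). \]

For the last interval we parametrize the curve by the conic $2z^2+w^2+1=0$, and introduce an auxiliary function $v$:
\[ x=\frac{1+z}{1-z},\qquad Y=\frac{w^2+4w-1}{w^2+3},\qquad v=\frac{w+z}{w-z}. \]
The root outside the circle is traced by $1<w<\infty$ and $z=i\sqrt{(w^2+1)/2}$. Along this path $(x,v)$ moves from $(i,i)$ to $(-1,q)$, where $q=\frac13(1+2\sqrt{-2})$. Substitution shows that
\[ 1-xv^2=\frac{xY(1-v)^2}{1-x},\qquad 1-\frac v{x^2}=-\frac{Y(1-v)}x,\qquad 1-x+x^2=-\frac{v(1-x)^2}{(1-v)^2}, \]
and that the last relation also holds with $x$ and $v$ exchanged. Therefore
\begin{align*}
\st{xv^2}&=x\wedge Y+2\,v\wedge Y-2\,x\wedge v+2\,x\wedge(1-v)-2\,v\wedge(1-x)+4\st v-\st x,\\
\st{v/x^2}&=-2\,x\wedge Y+v\wedge Y+x\wedge v-2\,x\wedge(1-v)+\st v,\\
\tfrac13\st{-x^3}-\st{-x}&=x\wedge v-2\,x\wedge(1-v)+2\st x,\\
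\tfrac13\st{-v^3}-\st{-v}&=-(x\wedge v)-2\,v\wedge(1-x)+2\st v.
\end{align*}
With weights $1,-2,3,-1$ the right sides add up to $5\,x\wedge Y+5\st x$. So $\eta=dV$, where
\[ 5V=D(xv^2)-2D(v/x^2)+D(-x^3)-3D(-x)-5D(x)-\tfrac13D(-v^3)+D(-v). \]
We find $5V(i,i)=-\frac43D(i)$, and hence
\begin{equation} 5\pi m(P)=9D(\omega)-\tfrac43D(i)+\tfrac13J,\qquad J=6D(q)-3D(-q)-3D(-q^2)+D(-q^3). \label{J}\end{equation}

To simplify $J$ we use Kummer's formula~\cite{Zag},
\[ 2D(z)=D\Bigl(\frac z{\bar z}\Bigr)+D\Bigl(\frac{1-1/z}{1-1/\bar z}\Bigr)+D\Bigl(\frac{1-\bar z}{1-z}\Bigr). \]
For $h=\frac12(1+q)$ we have $h/\bar h=q$, $(1-\bar h)/(1-h)=-q^{-1}$ and $(1+\bar h)/(1+h)=-q^{-3}$. So
\[ 2D(h)=D(q)-D(-q),\quad 2D(-h)=D(q)+D(-q^2)-D(-q^3),\quad D(h^2)=-D(-q^2). \]
The duplication formula now yields $D(-q^3)=2D(q)-D(-q)+2D(-q^2)$, whence
\[ J=8D(q)-4D(-q)-D(-q^2). \]

We identify this number by computing a hyperbolic volume in two ways. Recall that the ideal pyramid with apex $\infty$ over a cyclic polygon with central angles $\varphi_j$ has volume $\frac12\sum D(e^{i\varphi_j})$. Let $r=1+\sqrt2$, and let $\Pi$ be the ideal square antiprism with vertices $ri^k$ and $\xi_8i^k$. Its volume is the signed sum of the volumes of the pyramids over its faces. The two squares cancel. Four of the triangles have angles $\frac\pi4,\frac{3\pi}8,\frac{3\pi}8$, and the other four have angles $\frac{3\pi}4,\frac\pi8,\frac\pi8$. Since $D(e^{i\varphi})=\sum\sin(n\varphi)/n^2$, this gives
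\[ \mathrm{vol}\,\Pi=4\bigl(D(\xi_8)+D(\xi_8^3)\bigr)=4\sqrt2\,L(\chi_{-8},2)=\frac{24\sqrt2}{\pi^2}\,\zeta_F(2). \]
Now apply $z\mapsto(r+z)/(r-z)$. The vertices go to $\infty,i,0,-i$ and $b,\frac13b,\frac13\bar b,\bar b$, where $b=\sqrt2+i$. Write $q=b/\bar b=e^{i\phi}$. The six faces not containing $\infty$ are as follows.
\[ \begin{array}{l|l|l}
\text{Face}&\text{Central angles}&\text{Twice the volume of each pyramid}\\ \hline
(0,\frac13b,\frac13\bar b)&2\phi,\ \pi-\phi,\ \pi-\phi&2D(q)\rule{0pt}{4.5mm}\\
(0,i,\frac13b),\ (i,b,\frac13b),\text{ and conjugates}&\pi,\ \phi,\ \pi-\phi&D(q)-D(-q)\rule{0pt}{4.5mm}\\
(b,\frac13b,\frac13\bar b,\bar b)&\pi,\ \phi,\ \pi-2\phi,\ \phi&2D(q)-D(-q^2)\rule{0pt}{4.5mm}
\end{array} \]
Adding these, we get $2\,\mathrm{vol}\,\Pi=J$. So $\frac13J=16\sqrt2\,\zeta_F(2)/\pi^2$, and~(\ref{J}) becomes~(\ref{extwo}). \fp

\end{document}
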